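\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{a4wide}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\off}{off}
\newcommand{\taub}{\tau_{\mathrm{b}}}

\title{A Proof of Tuza's Conjecture for Unit Interval Graphs\\ and Claw-Free Strongly Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza conjectured in 1981 that a graph without $k+1$ edge-disjoint triangles can be made triangle-free by deleting at most $2k$ edges.
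For \emph{unit interval} graphs this was open, even when the graph is the union of two cliques.
We prove the conjecture for all \emph{claw-free strongly chordal} graphs, which include the unit interval graphs, and we show that $2k$ deletions even suffice to make such a graph bipartite.
The factor~2 is best possible.
Our proof is a greedy algorithm along a suitable vertex ordering, and on unit interval graphs it runs in linear time.
\end{abstract}

\section{Introduction}

For a graph~$G$, let $\nu(G)$ be the largest number of pairwise edge-disjoint triangles, and let $\tau(G)$ be the smallest number of edges whose deletion destroys all triangles.
Deleting the edges of a maximal family of edge-disjoint triangles shows that $\tau(G)\le 3\nu(G)$.
Tuza~\cite{Tuz81,Tuz90} conjectured that
\[
	\tau(G)\le 2\nu(G)
\]
holds for every graph; $K_4$ and $K_5$ attain equality.
The conjecture is true when either parameter is replaced by its fractional relaxation~\cite{Kri95}.
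For general graphs, Haxell~\cite{Hax99} obtained the factor~$66/23$, which has recently been lowered in several steps~\cite{Yi26,Wan26} to~$8/3$~\cite{Ngu26}.
Here we are concerned with the exact factor~2, on graph classes that contain arbitrarily large cliques.

Many of the classes for which the conjecture has been confirmed exclude large cliques.
Examples are planar graphs~\cite{Tuz90}, 4-colorable graphs~\cite{LBT12}, graphs of maximum average degree below seven~\cite{Pul15}, and graphs of treewidth at most six~\cite{BFG21}.
Bonamy et al.~\cite{BBG22} went beyond this restriction by settling threshold graphs.
They also treated co-chain graphs whose two sides have the same size, divisible by four.
They presented this as a first step towards (mixed) unit interval graphs, which can be viewed as concatenations of co-chain graphs.
Chahua and Guti\'errez~\cite{CG22} extended the result to co-chain graphs in which both sides have even size.
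Table~\ref{tbl:known} collects these results, and Figure~\ref{fig:classes} shows how the relevant classes of chordal graphs are related.

\begin{table}
	\centering
	\caption{Upper bounds on $\tau/\nu$ for selected graph classes.}
	\label{tbl:known}
	\begin{tabular}{ll}
		\toprule
		graph class & factor \\
		\midrule
		general & $8/3$ \cite{Ngu26} \\
		planar; 4-colorable & $2$ \cite{Tuz90,LBT12} \\
		maximum average degree below 7 & $2$ \cite{Pul15} \\
		treewidth at most 6; $K_8$-free chordal & $2$ \cite{BFG21} \\
		threshold & $2$ \cite{BBG22} \\
		co-chain, sides of equal size divisible by 4 & $2$ \cite{BBG22} \\
		co-chain, both sides of even size & $2$ \cite{CG22} \\
		\midrule
		unit interval (in particular, co-chain) & $2$ (Theorem~\ref{thm:unit}) \\
		claw-free strongly chordal & $2$ (Theorem~\ref{thm:main}) \\
		\bottomrule
	\end{tabular}
\end{table}

\begin{figure}[t]
	\centering
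	\begin{tikzpicture}[cl/.style={draw,rounded corners=2mm,minimum height=6mm}]
		\node[cl] (sc) at (0,3) {strongly chordal};
		\node[cl] (in) at (-2.5,2) {interval};
		\node[cl,fill=black!12] (cf) at (2.5,2) {claw-free strongly chordal};
		\node[cl] (th) at (-2.5,1) {threshold};
		\node[cl,fill=black!12] (ui) at (2.5,1) {unit interval};
		\node[cl,fill=black!12] (cc) at (2.5,0) {co-chain};
		\draw[thick] (sc)--(in) (sc)--(cf) (in)--(th) (in)--(ui) (cf)--(ui) (ui)--(cc);
	\end{tikzpicture}
	\caption{Lines lead downwards to proper subclasses. The shaded classes are settled in this paper.}
	\label{fig:classes}
\end{figure}

A \emph{unit interval} graph is the intersection graph of closed intervals of equal length on the real line.
These graphs are also known as proper interval graphs and as indifference graphs~\cite{Rob69}.
They include all powers of paths and all \emph{co-chain} graphs, that is, graphs consisting of two cliques (the \emph{sides}) within each of which the closed neighborhoods are nested.
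Unit interval graphs are exactly the chordal graphs with no induced claw, tent, or net~\cite{Weg67,BLS99}.
Allowing the net leads to the larger class of \emph{claw-free strongly chordal} graphs.
Its members can branch like trees; for instance, it contains the line graph of every tree.

\subparagraph*{Our contribution}
We prove Tuza's conjecture for claw-free strongly chordal graphs, and hence for all unit interval graphs and all co-chain graphs.
The statement we obtain is stronger than the conjecture: we construct a family~$P$ of edge-disjoint triangles and a set of at most~$2|P|$ edges whose deletion leaves a \emph{bipartite} graph.
Thus, one algorithm approximates both $\nu$ and~$\tau$ within a factor of two.
It takes linear time on unit interval graphs.

The algorithm first builds a family of candidate triangles that is at least as large as the set of deleted edges.
The candidates are allowed to share edges, but only in such a restricted way that a greedy pass keeps half of them.
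To build them, we need a vertex ordering together with pairwise disjoint matchings, one for each vertex, that cover all but at most one of its earlier neighbors.
For unit interval graphs the left-to-right ordering works.
For the larger class we construct the ordering recursively.

\subparagraph*{Preliminaries}
All graphs $G=(V,E)$ are finite and simple, with $n=|V|$ and $m=|E|$.
For $C\subseteq V$, we write $G[C]$ for the subgraph induced by~$C$ and $N_C(v)$ for the set of neighbors of~$v$ in~$C$.
A \emph{packing} is a set of pairwise edge-disjoint triangles.
Two matchings are \emph{disjoint} if they have no edge in common.
By $\taub(G)$ we denote the smallest number of edges whose deletion makes~$G$ bipartite, so $\tau(G)\le\taub(G)$.
Given a vertex ordering~$\sigma$, let $L(v)$ be the set of neighbors of~$v$ that lie to the left of~$v$, ordered as in~$\sigma$.

A graph is \emph{chordal} if it has no induced cycle of length at least four.
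Every chordal graph has a \emph{simplicial} vertex, that is, a vertex whose neighborhood is a clique, and one can be found in linear time~\cite{Dir61,RTL76}.
The \emph{claw} is~$K_{1,3}$.
For $k\ge3$, the \emph{$k$-sun} consists of a clique $\{u_1,\dots,u_k\}$ and an independent set $\{w_1,\dots,w_k\}$, where the neighbors of~$w_i$ are $u_i$ and~$u_{i+1}$ (indices modulo~$k$).
The 3-sun is called the \emph{tent}, and its complement is the \emph{net}.
A graph is \emph{strongly chordal} if and only if it is chordal and has no induced sun~\cite{Far83}.
For $k\ge4$, the vertices $u_1,u_3,w_1,w_k$ of the $k$-sun induce a claw.
Hence the claw-free strongly chordal graphs are exactly the chordal graphs with no induced claw and no induced tent.
We use only this description.

\section{Packing and covering triangles along a vertex ordering}

Section~\ref{sec:unit} describes the algorithm and proves the conjecture for unit interval graphs.
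Section~\ref{sec:orderings} introduces the tools for ordering a clique at which the graph branches.
In Section~\ref{sec:main} we use them to show that every claw-free strongly chordal graph has an ordering on which the same algorithm succeeds.

\subsection{The algorithm for unit interval graphs}\label{sec:unit}

We start with the property that the algorithm requires of its ordering.

\begin{definition}\label{def:mirror}
	The \emph{mirror matching} of an ordered clique $(x_1,\dots,x_d)$ consists of the edges $x_ix_{d+1-i}$ for $1\le i\le\lfloor d/2\rfloor$.
	A vertex ordering of~$G$ is a \emph{mirror ordering} if $L(v)$ is a clique for every vertex~$v$, and the mirror matchings~$M_v$ of the cliques~$L(v)$, $v\in V$, are pairwise disjoint.
\end{definition}

Algorithm~\ref{alg:mirror} makes two passes over such an ordering.
The first pass is the folklore greedy algorithm for finding a large cut.
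The second pass runs in the opposite direction and selects the triangles.

\begin{algorithm}[htb]
	\caption{\textsc{Mirror}$(G,\sigma)$}\label{alg:mirror}
	\begin{algorithmic}[1]
		\REQUIRE A graph~$G$ and a mirror ordering~$\sigma$ of~$G$.
		\ENSURE A packing~$P$ and an edge set~$X$ such that $G-X$ is bipartite and $|X|\le2|P|$.
		\medskip
		\FOR{each vertex~$v$, from left to right}
			\STATE Color~$v$ red or blue, using a color that occurs at most $|L(v)|/2$ times in~$L(v)$
		\ENDFOR
		\STATE $X\gets$ the set of edges whose endpoints have the same color
		\STATE $P\gets\emptyset$; all edges are unmarked
		\FOR{each vertex~$v$, from right to left}
			\FOR{each edge $ab\in M_v$}
				\IF{neither $va$ nor $vb$ is marked}
					\STATE Add the triangle $vab$ to~$P$ and mark the edge~$ab$
				\ENDIF
			\ENDFOR
		\ENDFOR
		\RETURN $P$ and $X$
	\end{algorithmic}
\end{algorithm}

As an example, take $K_5$ with the ordering $(1,2,3,4,5)$.
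The nonempty matchings are $M_3=\{12\}$, $M_4=\{13\}$, and $M_5=\{14,23\}$.
The algorithm accepts the triangles $514$ and~$523$.
It then rejects $413$ and~$312$, because the edges $14$ and~$23$ are marked.
The result has $|P|=2$ and $|X|=4$.

\begin{remark}
	Forming triangles by joining vertices to disjoint matchings is a standard device in work on Tuza's conjecture~\cite{Pul15,Pul17,BBG22,CG22}.
	Matching vertices with a fixed index sum is the classical round-robin construction, which Bonamy et al.~\cite{BBG22} also use.
	In the earlier proofs for co-chain graphs~\cite{BBG22,CG22}, the graph is cut into a few parts so that the resulting triangles are edge-disjoint from the outset.
	This leads to case distinctions on the sizes and parities of the parts.
	We let every vertex act both as the tip of triangles and as an endpoint of matching edges, and we resolve the conflicts afterwards.
\end{remark}

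\begin{lemma}\label{lem:alg}
	Given a mirror ordering of~$G$, Algorithm~\ref{alg:mirror} computes in $O(n+m)$ time a packing~$P$ and an edge set~$X$ such that $G-X$ is bipartite and
	\[
		|X|\;\le\;\sum_{v\in V}\left\lfloor\frac{|L(v)|}{2}\right\rfloor\;\le\;2|P|.
	\]
\end{lemma}

\begin{proof}
	The coloring is a proper 2-coloring of~$G-X$.
	Each vertex~$v$ is the right endpoint of at most $\lfloor|L(v)|/2\rfloor$ edges of~$X$.
	This gives the first inequality.

	For $ab\in M_v$, call the triangle $vab$ a \emph{candidate} with \emph{tip}~$v$, \emph{base}~$ab$, and \emph{legs} $va$ and~$vb$.
	The tip is the rightmost vertex of the triangle, so the sum in the statement is the number of candidates.
	Since the matchings are pairwise disjoint, every edge is the base of at most one candidate.
	Every edge is also a leg of at most one candidate: the tip~$v$ must be the right endpoint of the edge, and the left endpoint lies in at most one edge of~$M_v$.

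	Suppose that two distinct candidates share an edge~$e$.
	By the above, $e$ is the base of one of them, say~$\Delta$, and a leg of the other, say~$\Delta'$.
	The tip of~$\Delta$ lies to the right of both endpoints of~$e$, and hence to the right of the tip of~$\Delta'$.
	So $\Delta$ is examined first.
	If it is accepted, then $e$ is marked and $\Delta'$ is rejected.
	Therefore $P$ is a packing.

	Each rejected candidate has a marked leg, and distinct candidates have distinct legs.
	Exactly~$|P|$ edges are marked, so at most~$|P|$ candidates are rejected.
	This gives the second inequality.

	As for the running time, one left-to-right scan of the adjacency lists produces all lists~$L(v)$ in sorted order.
	To mark an edge~$ab$ with $a$ to the left of~$b$, we append~$a$ to a list stored at~$b$.
	When $b$ is processed, we copy this list into a Boolean array, and afterwards we reset the entries that were set.
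	Both passes then spend $O(1+|L(v)|)$ time on each vertex~$v$.
\end{proof}

\begin{theorem}\label{thm:unit}
	Every unit interval graph~$G$ satisfies $\tau(G)\le\taub(G)\le2\nu(G)$.
	A packing~$P$ and a set~$X$ of at most~$2|P|$ edges such that $G-X$ is bipartite can be computed in $O(n+m)$ time.
\end{theorem}

\begin{proof}
	Sorting the intervals from left to right gives an ordering $(v_1,\dots,v_n)$ in which $\{v_i,\dots,v_j\}$ is a clique whenever $i<j$ and $v_iv_j\in E$.
	An ordering with this property can be computed from~$G$ in $O(n+m)$ time~\cite{Cor04}.
	For each~$j$ we have $L(v_j)=\{v_{\ell(j)},\dots,v_{j-1}\}$ for some $\ell(j)\le j$, where $\ell(j)=j$ means that $L(v_j)$ is empty.
	This set is a clique.
	Moreover, $\ell(j)\le\ell(j+1)$, because every neighbor of~$v_{j+1}$ to the left of~$v_j$ is adjacent to~$v_j$.

	Every edge $v_av_b$ of $M_{v_j}$ satisfies $a+b=\ell(j)+j-1$.
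	The right-hand side is strictly increasing in~$j$, so the matchings are pairwise disjoint.
	Thus we have a mirror ordering, and Lemma~\ref{lem:alg} applies.
\end{proof}

\subsection{Offsets and orderings of cliques}\label{sec:orderings}

When the graph branches, the order inside a clique matters.
Suppose that an ordering begins with a clique $(1,2,3,4)$, so that the edges $12$ and~$13$ are used by $M_3$ and~$M_4$.
A later vertex~$v$ with $L(v)=\{1,2\}$ would use the edge~$12$ again.
On the other hand, two branches can be attached at $\{1,4\}$ and $\{2,3\}$ without any repetition.
The following quantity takes over the role of the index sum.

\begin{definition}[offset]\label{def:offset}
	Let $K$ be an ordered clique and let $a,b\in K$ with $a<b$.
	The \emph{offset} of the edge~$ab$ in~$K$ is
	\[
		\off_K(ab):=|\{x\in K: x<a\}|-|\{x\in K: x>b\}|.
	\]
	A subset $S\subseteq K$, with the order inherited from~$K$, is \emph{safe in}~$K$ if every edge~$e$ inside~$S$ with $\off_K(e)<0$ also has $\off_S(e)<0$.
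\end{definition}

The mirror matching of~$K$ consists precisely of the edges of offset zero.
Appending a new last vertex to~$K$ lowers the offset of every old edge by one.
So, as a clique grows, the edges that have been used keep a negative offset.
Safety says that they still have one after we pass to a subclique.

\begin{observation}\label{obs:safe}
	Let $K$ be a clique.
	\begin{enumerate}
		\item[(a)] In every ordering of~$K$, every suffix is safe.
		\item[(b)] Let $S_1,\dots,S_q$ be pairwise disjoint ordered subsets of~$K$, and let $R=K\setminus(S_1\cup\dots\cup S_q)$ be ordered arbitrarily.
		Then $K$ has an ordering that begins with~$R$, agrees with the given orders of $R,S_1,\dots,S_q$, and makes every~$S_i$ safe.
	\end{enumerate}
\end{observation}

\begin{proof}
	Deleting a prefix does not increase the offset of any remaining edge, which proves~(a).

	For~(b), let $A_i$ consist of the first $\lceil|S_i|/2\rceil$ vertices of~$S_i$, and let $B_i$ consist of the others.
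	Order~$K$ as
	\[
		R,\;A_1,\dots,A_q,\;B_q,\dots,B_1,
	\]
	keeping the given order inside each block.
	Let $a<b$ be vertices of~$S_i$ with $\off_{S_i}(ab)\ge0$.
	We have to show that $\off_K(ab)\ge0$.
	If $b$ were in~$A_i$, then we would have $\off_{S_i}(ab)\le(|A_i|-2)-|B_i|<0$.
	Hence $b\in B_i$.
	The vertices of $K\setminus S_i$ after~$b$ are therefore exactly those of $B_1,\dots,B_{i-1}$.
	The vertices of $K\setminus S_i$ before~$a$ include those of $A_1,\dots,A_{i-1}$.
	Consequently,
	\[
		\off_K(ab)\;\ge\;\off_{S_i}(ab)+\sum_{j<i}\bigl(|A_j|-|B_j|\bigr)\;\ge\;0.\qedhere
	\]
\end{proof}

\subsection{The ordering for claw-free strongly chordal graphs}\label{sec:main}

We grow the ordering from a simplicial vertex.
At each stage, a connected set of vertices that are not yet ordered is attached to an ordered clique.
We enlarge the clique and look at the components that remain.
It turns out that either there is a single component, attached to a suffix of the enlarged clique, or the components are attached to disjoint sets of new vertices.
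These are the two situations of Observation~\ref{obs:safe}.
The next definition states the invariant of the recursion.

\begin{definition}\label{def:attachment}
	An \emph{attachment} in~$G$ is a pair $(S,C)$, where $S=(s_1,\dots,s_k)$ is a nonempty ordered clique and $C\subseteq V\setminus S$, such that $G[C]$ is connected,
	\[
		\emptyset\ne N_C(s_1)\subseteq N_C(s_2)\subseteq\dots\subseteq N_C(s_k),
	\]
	and $N_C(s_k)$ is a clique.
\end{definition}

\begin{lemma}\label{lem:extend}
	Let $G$ be a claw-free strongly chordal graph and let $(S,C)$ be an attachment in~$G$.
	Then $G[S\cup C]$ has a vertex ordering that begins with~$S$, in its given order, and satisfies the following three conditions:
	\begin{enumerate}
		\item[(i)] $L(v)$ is a clique for every $v\in C$;
		\item[(ii)] the mirror matchings~$M_v$ of the cliques~$L(v)$, $v\in C$, are pairwise disjoint;
		\item[(iii)] none of these matchings contains an edge~$e$ inside~$S$ with $\off_S(e)<0$.
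	\end{enumerate}
\end{lemma}

\begin{proof}
	We use induction on~$|C|$.
	Let $T:=N_C(s_1)$.
	By Definition~\ref{def:attachment}, the set~$T$ is nonempty and $K:=S\cup T$ is a clique.
	Let $C_1,\dots,C_q$ be the vertex sets of the components of $G[C\setminus T]$.
	We allow $q=0$; in that case the induction hypothesis is not used, so this also covers the base case.
	Let $S_i$ be the set of vertices of~$K$ that have a neighbor in~$C_i$.
	Since $G[C]$ is connected, each~$S_i$ contains a vertex of~$T$.
	Note that $s_1$ has no neighbor in $C\setminus T$.

	\medskip\noindent
	\emph{Claim 1. For every $x\in K$, the set $N_{C\setminus T}(x)$ is a clique. In particular, $S_1,\dots,S_q$ are pairwise disjoint.}

	For $x\in S$, this set is contained in the clique $N_C(s_k)$.
	For $x\in T$, two nonadjacent neighbors of~$x$ in $C\setminus T$ would form, together with~$s_1$, the leaves of an induced claw with center~$x$.
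	As a clique cannot meet two different components, the sets~$S_i$ are pairwise disjoint.

	\medskip\noindent
	\emph{Claim 2. Let $x\in S$, and let $y$ be a later vertex of~$S$ or a vertex of~$T$. Then $N_{C_i}(x)\subseteq N_{C_i}(y)$ for every~$i$.}

	For $y\in S$, this is part of Definition~\ref{def:attachment}.
	For $y\in T$, it holds because the clique $N_C(x)$ contains both $y$ and $N_{C_i}(x)$.

	\medskip\noindent
	\emph{Claim 3. For $x,y\in T\cap S_i$, one of the sets $N_{C_i}(x)$ and $N_{C_i}(y)$ contains the other.}

	Suppose that there are vertices $a\in N_{C_i}(x)\setminus N_{C_i}(y)$ and $b\in N_{C_i}(y)\setminus N_{C_i}(x)$.
	Then $ab\notin E$, since otherwise $(x,a,b,y)$ would be an induced cycle of length four.
	As $G[C_i]$ is connected, there is a path from~$x$ to~$y$ whose interior is nonempty and lies in~$C_i$.
	A shortest such path forms an induced cycle with the edge~$xy$.
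	By chordality, its interior is a single vertex~$c$.
	This vertex is adjacent to both $x$ and~$y$, so it differs from $a$ and~$b$.
	By Claim~1, it is adjacent to $a$ and to~$b$.
	Now $\{x,y,c\}$ is a triangle and $\{s_1,a,b\}$ is an independent set.
	The neighbors of $s_1$, $a$, and~$b$ in the triangle are $\{x,y\}$, $\{x,c\}$, and $\{y,c\}$, respectively.
	These six vertices induce a tent, a contradiction.

	\medskip
	We order each~$S_i$ as follows.
	First come the vertices of $S\cap S_i$ in their given order.
	Then come the vertices of $T\cap S_i$, sorted so that their neighborhoods in~$C_i$ increase under inclusion, which is possible by Claim~3.
	By Claims 1 and~2, the pair $(S_i,C_i)$ is an attachment, and $|C_i|<|C|$.
	Next we find an ordering of~$K$ that begins with~$S$, agrees with the order of each~$S_i$, and makes each~$S_i$ safe.

	\textbf{Case 1: some $S_i$ meets~$S$.}
	By Claim~2, this set~$S_i$ consists of a suffix of~$S$ and all of~$T$.
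	The sets $S_1,\dots,S_q$ are pairwise disjoint and all meet~$T$, so $q=1$.
	We place~$T$ after~$S$, in the order that it has in~$S_1$.
	Then $S_1$ is a suffix of~$K$, and it is safe by Observation~\ref{obs:safe}(a).

	\textbf{Case 2: no $S_i$ meets~$S$.}
	Then $R=K\setminus(S_1\cup\dots\cup S_q)$ contains~$S$.
	We order~$R$ so that it begins with~$S$ and apply Observation~\ref{obs:safe}(b).

	\medskip
	In both cases, we order $S\cup C$ as $K,C_1,\dots,C_q$, where each~$C_i$ is ordered by the induction hypothesis for $(S_i,C_i)$.
	For $v\in T$, the set~$L(v)$ is a proper prefix of~$K$ that contains~$S$.
	For $v\in C_i$, all neighbors of~$v$ in $S\cup C$ lie in $S_i\cup C_i$.
	Hence $L(v)$ and~$M_v$ are the same as in the ordering of $G[S_i\cup C_i]$.
	This proves~(i).

	Call an edge~$e$ inside~$K$ \emph{spent} if $\off_K(e)<0$.
	No matching~$M_v$ with $v\in C_i$ contains a spent edge.
	Indeed, such an edge would lie inside~$S_i$ and, as $S_i$ is safe, would have a negative offset in~$S_i$.
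	This is excluded by condition~(iii) for $(S_i,C_i)$.

	Now let a prefix of~$K$ grow from~$S$ to~$K$, one vertex at a time.
	Once an edge~$e$ lies inside the prefix, its offset drops by one in every step.
	This has two consequences.
	First, $e$ belongs to at most one matching~$M_v$ with $v\in T$, and if it belongs to one, then it is spent.
	Second, if $e$ lies inside~$S$ and $\off_S(e)<0$, then $e$ belongs to no~$M_v$ with $v\in T$, and it is spent.

	Together with the previous paragraph, the second consequence proves~(iii).
	The first one shows that each~$M_v$ with $v\in T$ is disjoint from all other matchings.
	The matchings of two vertices of the same set~$C_i$ are disjoint by induction.
	The matchings of vertices of $C_i$ and~$C_j$ with $i\ne j$ are disjoint because $S_i\cup C_i$ and $S_j\cup C_j$ have no common vertex.
	This proves~(ii).
\end{proof}

Our main theorem follows by starting the recursion at a simplicial vertex.

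\begin{theorem}\label{thm:main}
	Every claw-free strongly chordal graph~$G$ satisfies $\tau(G)\le\taub(G)\le2\nu(G)$.
	A packing~$P$ and a set~$X$ of at most~$2|P|$ edges such that $G-X$ is bipartite can be computed in $O(n(n+m))$ time.
\end{theorem}

\begin{proof}
	Components can be treated separately, so let $G$ be connected with $n\ge2$.
	Let $s$ be a simplicial vertex.
	Its neighborhood is a nonempty clique, and therefore $G-s$ is connected.
	Thus $((s),V\setminus\{s\})$ is an attachment.
	In the ordering given by Lemma~\ref{lem:extend} we have $L(s)=\emptyset$, so conditions (i) and~(ii) say that it is a mirror ordering of~$G$.
	Lemma~\ref{lem:alg} now yields $P$ and~$X$, and
	\[
		\tau(G)\le\taub(G)\le|X|\le2|P|\le2\nu(G).
	\]

	Each recursive call in the proof of Lemma~\ref{lem:extend} places a nonempty set~$T$ of new vertices, so there are at most~$n$ calls.
	A call computes the sets $T$, $C_i$, and~$S_i$, and sorts each $T\cap S_i$.
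	By Claim~3, it suffices to sort by the number of neighbors in~$C_i$.
	With bucket sort, each call takes $O(n+m)$ time.
\end{proof}

\begin{remark}
	The factor~2 in Theorems \ref{thm:unit} and~\ref{thm:main} is attained by arbitrarily large connected graphs.
	Take the vertices $0,1,\dots,3k$ and make $\{3i,\dots,3i+3\}$ a clique for each $0\le i<k$.
	This is a unit interval graph whose blocks are $k$ copies of~$K_4$, so $\nu=k$ and $\tau=2k$.
\end{remark}

\section{Conclusion}

We proved Tuza's conjecture for unit interval graphs and, more generally, for claw-free strongly chordal graphs.
The argument does not depend on the sizes or parities of the cliques.
Our results do not settle the conjecture for all interval graphs, for mixed unit interval graphs (where open and half-open intervals are allowed), or for claw-free chordal graphs that contain tents.

For interval graphs, the stronger inequality $\taub\le2\nu$ is in fact false.
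For $1\le i\le4$, let $Q_i$ consist of three copies of the interval $[i,i+1]$, and add 51 pairwise disjoint intervals inside $(i,i+1)$.
Finally, add the interval $u=[1,5]$.
Every triangle has an edge inside one of the four cliques $Q_i\cup\{u\}$, so $\nu\le24$.
If a 2-coloring uses both colors on one of these cliques, then each of the corresponding 51 short intervals lies in its own monochromatic edge.
Otherwise, $u$ and all sets~$Q_i$ have the same color, and they span $24+27=51$ edges.
Hence $\taub\ge51>2\nu$.

Our method still bounds the excess in terms of how far an interval representation is from being proper.
Call two intervals \emph{nested} if one contains the other.

\begin{proposition}\label{prop:nested}
	If $G$ has an interval representation with pairwise distinct endpoints and $r$ nested pairs, then $\tau(G)\le\taub(G)\le2\nu(G)+r$.
\end{proposition}

\begin{proof}
	Order the vertices by their left endpoints.
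	The analysis of the second pass in Lemma~\ref{lem:alg} uses only that the~$M_v$ are pairwise disjoint matchings in the graphs $G[L(v)]$.
	For any such matchings it gives $\sum_v|M_v|\le2\nu(G)$.
	The first pass gives $\taub(G)\le\sum_v\lfloor|L(v)|/2\rfloor$.
	So it suffices to find such matchings of total size at least $\sum_v\lfloor|L(v)|/2\rfloor-r$.

	Sweep the line from left to right.
	Whenever an interval ends, give one token to every interval that properly contains it; in total, $r$ tokens are given.
	Whenever an interval~$v$ begins, every member of the clique~$L(v)$ that holds a token discards one token.
	The other members of~$L(v)$ are \emph{active} for~$v$, and $M_v$ will use only active vertices.
	Among the intervals crossing the sweep point, one that began earlier always holds at least as many tokens as one that began later.
	Hence the active vertices form a suffix of~$L(v)$.
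	Call them $b_1,\dots,b_d$, from right to left.

	Consider the intervals that began after~$b_j$ and before~$v$.
	Exactly $j-1$ of them have not yet ended, and each of the others gave a token to~$b_j$.
	At the beginning of each of these intervals, $b_j$ either was active or discarded a token.
	As $b_j$ has no token left, it has been active exactly $j-1$ times before.
	So at most $j-1$ edges at~$b_j$ belong to earlier matchings.

	Let $h=\lfloor d/2\rfloor$.
	For $j=h,h-1,\dots,1$, match~$b_j$ to a still unmatched vertex among $b_{h+1},\dots,b_{2h}$, using an edge that belongs to no earlier matching.
	This is possible because at most $(h-j)+(j-1)<h$ choices are excluded.
	The resulting matching~$M_v$ has $h\ge\lfloor|L(v)|/2\rfloor-(|L(v)|-d)$ edges, and $|L(v)|-d$ is the number of tokens discarded when $v$ begins.
	Summing over~$v$ completes the proof.
\end{proof}

We leave open whether the term~$r$ can be removed from the bound on~$\tau$.
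By the example above, a proof would have to work with triangle-free subgraphs that are not bipartite.

\end{document}
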